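\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\RZ}{RZ}
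\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Supp}{Supp}

\title{The multiplicity threshold for local vanishing in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest multiplicity up to which the local vanishing theorem for multiplier ideals holds in characteristic $p$. If $\fa$ is an ideal on a smooth variety over a perfect field and $\fa^t$ has multiplicity at most $1$ everywhere, then local vanishing holds for $\fa^t$, whatever the dimension and the characteristic. For every $p$ and every $\epsilon>0$, it fails for a pair of multiplicity less than $1+\epsilon$ on $\A^4$. Likewise, Lipman's vanishing conjecture is true for ideals of order one and false for ideals of order two. The proof takes place on Riemann--Zariski spaces and rests on a weighted Cauchy estimate over valued fields of arbitrary rank.
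\end{abstract}

\maketitle
\tableofcontents
\parskip 0.2cm

\section{Introduction}

How singular must a pair on a smooth variety of characteristic $p$ be before relative Kawamata--Viehweg vanishing can fail on its log resolutions? We show that, measured by multiplicity, the threshold is exactly $1$. We begin by recalling the vanishing statement and what is known about it.

\ssec{Local vanishing}

\sssec{}
Let $X$ be a smooth variety, $\fa\subset\sO_X$ a nonzero ideal, and $t\geq0$ a rational number. Let $\pi\colon Y\to X$ be a log resolution of $\fa$, with $\fa\sO_Y=\sO_Y(-F)$, and set
\[
\sJ^i(\fa^t)=R^i\pi_*\sO_Y(K_{Y/X}-\lfloor tF\rfloor).
\]
These sheaves do not depend on $\pi$ (Corollary~\ref{cor:compare}), and $\sJ^0(\fa^t)$ is the multiplier ideal. We say that \emph{local vanishing} holds for $\fa^t$ if $\sJ^i(\fa^t)=0$ for all $i>0$. Effective $\Q$-divisors are included by taking $\fa$ invertible.

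In characteristic zero, local vanishing always holds \cite[Theorem 9.4.1]{Laz}, and the restriction, subadditivity and Skoda theorems are deduced from it. Lipman conjectured the case $t=1$ for arbitrary regular local rings \cite[Conjecture 2.2]{Lip}.

\sssec{}
In characteristic $p$, local vanishing holds on surfaces. In arbitrary dimension, already the case $t=0$ is a substantial theorem, due to Chatzistamatiou and R\"ulling \cite{CR11,CR15}. It cannot be extended to all pairs. Cascini and Tanaka \cite{CT} showed that Kawamata--Viehweg vanishing fails on the blowup of $\PP^2$ at its $\FF_p$-points, a surface studied by Langer \cite{Lan}. The recent preprint \cite{LVC} uses the same configuration to disprove Lipman's conjecture on $\A^4$ for every $p$.

\ssec{The threshold}

\sssec{}
The \emph{multiplicity} of $\fa^t$ at a point $x$ is the number $t\cdot\ord_x\fa$. Our main result is the following.

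\begin{thm}[Corollary~\ref{cor:vanishing} and Theorem~\ref{thm:sharp}]\label{thm:intro}
Let $k$ be a perfect field of characteristic $p>0$.

\noindent{\em(i)} Let $X$ be a smooth $k$-variety. If $\fa^t$ has multiplicity at most $1$ at every closed point of $X$, then local vanishing holds on every log resolution of $\fa$.

\noindent{\em(ii)} For every $\epsilon>0$, there is a pair $\fa^t$ on $\A^4_k$, of multiplicity less than $1+\epsilon$ everywhere, which admits a log resolution and satisfies $\sJ^1(\fa^t)\neq0$.
\end{thm}

In (i), there is no restriction on $\dim X$, on $p$, or on the denominator of $t$. Nothing is assumed about the exceptional divisors, nor about lifting $Y$ to characteristic zero. For a given ideal, the theorem extends the vanishing of Chatzistamatiou and R\"ulling from $t=0$ to the interval $0\leq t\leq 1/\max_x\ord_x\fa$. We will in fact allow an additional boundary with simple normal crossings.

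For integral exponents we obtain the exact range of orders in which Lipman's conjecture holds for smooth varieties.

\begin{thm}[Corollary~\ref{cor:order-one} and Theorem~\ref{thm:order-two}]
Let $k$ be a perfect field of characteristic $p>0$, let $\pi\colon Y\to X$ be a proper birational morphism of smooth $k$-varieties, and let $\fa\subset\sO_X$ be an ideal with $\fa\sO_Y$ invertible. If $\fa$ has order at most $1$ everywhere, then $R^i\pi_*(\fa\,\omega_Y)=0$ for $i>0$. This is false for ideals of order at most $2$ on $\A^5_k$.
\end{thm}

\sssec{}
A pair of multiplicity less than $1$ is strongly $F$-regular, since the $F$-pure threshold of an ideal is at least the inverse of its order \cite{TW}. Theorem~\ref{thm:intro}(i) is therefore related to a larger question: do strongly $F$-regular singularities and pairs satisfy Grauert--Riemenschneider vanishing? See \cite{BKR} for threefolds. We do \emph{not} settle that question. We answer it, in all dimensions, only for pairs of multiplicity less than $1$ on smooth varieties and for the variants in Theorem~\ref{thm:main}.

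\ssec{Cauchy's formula on Riemann--Zariski spaces}

\sssec{}
By duality, local vanishing is a statement about $R\pi_*\sO_Y(\lfloor tF\rfloor)$. We identify this complex with the cohomology, on the space of all valuations centered on $X$, of the sheaf of functions $g$ such that $|g|\leq|\fa|^{-t}$. In this form the theorem makes sense, and is proved, whether or not a log resolution exists.

The advantage of the space of valuations is that it can be fibered in lines. By Weierstrass preparation, we may assume that $\fa$ is generated by monic polynomials of degree $m$ in a variable $z$, with $tm\leq1$. Over each valuation of the remaining variables, we split a \v Cech cocycle by integrating it against $dz/(z-y)$. The integral is a sum of residues along the zero schemes of monic polynomials, and such residues preserve integrality in every characteristic. The kernel decays like the inverse of the distance to $y$, while $|\fa|^t$ grows at most like the distance to the power $tm$. This is where the threshold $1$ comes from.

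\sssec{}
Without the weight $|\fa|^{-t}$, and for valuations of rank one, such estimates belong to rigid analysis. See the work of Bartenwerfer \cite{Bar} and van der Put \cite{vdP} on the cohomology of sheaves of bounded functions. Our inequality for the weight (Lemma~\ref{lem:weight}) is an ultrametric analogue of Muckenhoupt's $A_1$ condition \cite{Muc}. The counterexamples start from the configuration of \cite{Lan,CT,LVC}. What we add to it is a construction that lowers the multiplicity.

\ssec{Outline of the paper}
In Section~\ref{sect:rz}, we introduce weighted sheaves on Riemann--Zariski spaces and compute their cohomology along an affine line. In Section~\ref{sect:vanishing}, we deduce the vanishing theorem. In Section~\ref{sect:sharp}, we construct the counterexamples.

\ssec{Conventions and notation}
Throughout, $k$ is a perfect field, and varieties are integral and separated. Valuations may have any rank and are written multiplicatively. A \emph{log resolution} of an ideal $\fa$ and a $\Q$-divisor $B$ is a proper birational morphism $\pi\colon Y\to X$ such that $Y$ is smooth, $\fa\sO_Y=\sO_Y(-F)$ is invertible, and $\Supp F\cup\Supp\pi^*B$ has simple normal crossings (snc).

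\section{Weighted sheaves on Riemann--Zariski spaces}\label{sect:rz}

In \S\ref{ssec:weights} we define the sheaves and show that their cohomology commutes with \'etale base change. In \S\ref{ssec:cauchy} we prove three estimates over a valued field. These are combined in \S\ref{ssec:line} to give the main result of this section, Theorem~\ref{thm:line}.

\ssec{Weights}\label{ssec:weights}

\sssec{}\label{sssec:rz}
Let $X$ be an integral quasi-compact separated scheme with function field $K$. We denote by $\RZ(X)$ the set of valuation rings of $K$ that have a center on $X$. Its topology is generated by the subsets $\{V: f\in V\}$ for $f\in K$. Let $\rho_X\colon\RZ(X)\to X$ be the center map. For a domain $A$, we write $\RZ(A)=\RZ(\Spec A)$.

The space $\RZ(X)$ is spectral, and it is the limit of the projective birational models of $X$ \cite[Chapter VI, \S17]{ZS}. Sheaf cohomology on spectral spaces commutes with filtered colimits of sheaves and with cofiltered limits of spaces \cite[Chapter 0, \S3.1]{FK}. We will use two consequences.

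\noindent(a) For a sheaf $\sF$ on $\RZ(X)$, the group $H^i(\RZ(X),\sF)$ is the colimit of the groups $H^i(X',\rho_{X'*}\sF)$, where $X'$ ranges over the projective birational models of $X$.

\noindent(b) Let $A\subset A'$ be domains and $q\colon\RZ(A')\to\RZ(A)$ the restriction map. The stalk of $R^iq_*\sF$ at $V$ is $H^i(\RZ(VA'),\sF)$, where $VA'$ is the subring generated by $V$ and $A'$ in the fraction field of $A'$.

Recall also that $\RZ(A)=\Spec A$ if all local rings of $A$ are valuation rings, that is, if $A$ is a Pr\"ufer domain.

\begin{defn}
A \emph{weight} on $X$ is a symbol $\fc^{1/N}$, where $N\geq1$ is an integer and $\fc$ is a nonzero fractional ideal sheaf of finite type. We denote by $\sO^+(\fc^{1/N})$ the subsheaf of the constant sheaf $K$ on $\RZ(X)$ whose stalk at $V$ is
\[
\{g\in K: |g|_V^N\,|\fc|_V\leq1\}.
\]
Here $|\fc|_V$ is the value of a generator of $\fc V$.
\end{defn}

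Weights can be pulled back along dominant morphisms. Twisting $\sO^+(\fc^{1/N})$ by a Cartier divisor $D$ on $X$ amounts to replacing $\fc$ by $\fc\cdot\sO_X(-ND)$.

\begin{lem}\label{lem:etale}
Let $A\to A'$ be an \'etale homomorphism of domains, and let $\sF$ and $\sF'$ be the sheaves defined by a weight on $\Spec A$ and by its pullback to $\Spec A'$. Then
\[
H^i(\RZ(A),\sF)\otimes_AA'\simeq H^i(\RZ(A'),\sF').
\]
In particular, for every weight on $X$, the sheaves $R^i\rho_{X*}\sO^+(\fc^{1/N})$ are quasi-coherent and commute with \'etale base change.
\end{lem}

\begin{proof}
Let $V\in\RZ(A)$. The ring $VA'=V\otimes_AA'$ is \'etale over $V$. Hence each of its local rings $W$ is a valuation ring with the same value group as the localization $V_1$ of $V$ that it dominates \cite[Tag 0ASJ]{Stacks}. Clearing denominators shows that $\sF_{V_1}=\sF_V\cdot V_1$, and so $\sF'_W=\sF_V\cdot W$.

Thus $\RZ(VA')=\Spec VA'$, and the restriction of $\sF'$ to this space is the quasi-coherent sheaf associated with $\sF_V\otimes_AA'$. By \ref{sssec:rz}(b), the map $\sF\otimes_AA'\to Rq_*\sF'$ is an isomorphism. The lemma follows, since the $A$-module $A'$ is a filtered colimit of finite free modules.
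\end{proof}

\ssec{The Cauchy estimate}\label{ssec:cauchy}

\sssec{}
Let $L$ be an algebraically closed field with a nontrivial valuation, and let $L^+$ be its valuation ring. For $a\in L$ and $r\in|L^\times|$, we have the discs
\[
D^-(a,r)=\{y\in L:|y-a|<r\},\qquad D^+(a,r)=\{y\in L:|y-a|\leq r\}.
\]
Each of them determines the Gauss valuation $|\cdot|_{a,r}$ on $L(z)$. This is the extension of the valuation of $L$ such that $|z-b|_{a,r}=\max(r,|a-b|)$ for all $b\in L$.

For a subset $T\subset L$ and $h\in L(z)$, we write $\Res_T(h)$ for the sum of the residues of $h\,dz$ at the points of $T$.

\begin{lem}\label{lem:disc}
For $D=D^\pm(a,r)$ and $h\in L(z)$, we have $|\Res_D(h)|\leq r\,|h|_{a,r}$.
\end{lem}

\begin{proof}
By changing the coordinate and scaling $h$, we may assume that $a=0$, $r=1$ and $|h|_{0,1}=1$. Write $h=Q/(Q_1Q_2)$, where $Q_1=\prod(z-b)$ over the poles in $D$ and $Q_2=\prod(1-z/b)$ over the other poles, with multiplicities. Both $Q_1$ and $Q_2$ have Gauss value $1$, so $Q\in L^+[z]$.

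The values of $Q_2$ at the roots of $Q_1$ are units. Hence $Q_2$ is a unit in the finite free $L^+$-algebra $L^+[z]/(Q_1)$. Let $R\in L^+[z]$ be the representative of $Q/Q_2$ of degree less than $n=\deg Q_1$. Then $h-R/Q_1$ has no pole in $D$. So $\Res_D(h)$ is the coefficient of $z^{n-1}$ in $R$, which lies in $L^+$.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $\phi\in L(z)^\times$ vanish at $\infty$, and let $T$ be one of the sets
\[
T_>=\{y\in L:|\phi(y)|>1\},\qquad T_\geq=\{y\in L:|\phi(y)|\geq1\},
\]
both of which are understood to contain the poles of $\phi$. For every $h\in L(z)$, there is a pair $(a,r)$ such that
\[
|\phi|_{a,r}=1\quad\text{and}\quad|\Res_T(h)|\leq r\,|h|_{a,r}.
\]
\end{lem}

\begin{proof}
For a disc $D$, let $n(D)$ be the number of zeros minus the number of poles of $\phi$ in $D$. For $y\in L$, the function $u_y(r)=|\phi|_{y,r}$ on the divisible ordered group $|L^\times|$ is continuous and piecewise monomial, with finitely many pieces. Its exponent is $n(D^-(y,r))$ just below $r$ and $n(D^+(y,r))$ just above $r$. Since $\phi(\infty)=0$, we have $u_y(r)<1$ for large $r$.

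Call $D=D^\pm(a,r)$ a \emph{boundary disc} if $|\phi|_{a,r}=1$ and $n(D)\neq0$. A boundary disc contains a zero or a pole $b$ of $\phi$. Its radius is a point where a nonconstant piece of $u_b$ takes the value $1$. So there are finitely many boundary discs. We claim the following identities of indicator functions, in which the sums range over boundary discs:
\[
1_{T_>}=\sum_{n(D^-)<0}1_{D^-}-\sum_{n(D^+)>0}1_{D^+},\qquad
1_{T_\geq}=\sum_{n(D^+)<0}1_{D^+}-\sum_{n(D^-)>0}1_{D^-}.
\]

Fix $y\in L$. The set $\{r:u_y(r)>1\}$ is bounded above and is a union of finitely many maximal intervals. Evaluated at $y$, the two sums in the first identity count respectively the upper and the lower endpoints of these intervals. Their difference is $1$ if the set contains all sufficiently small $r$, which happens exactly when $y\in T_>$. Otherwise it is $0$. The same argument for the set $\{r:u_y(r)\geq1\}$ proves the second identity.

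Thus $\Res_T(h)$ is a finite sum of terms $\pm\Res_D(h)$, where $D$ is a boundary disc. The sum is nonempty because $\phi$ has a pole. We conclude by Lemma~\ref{lem:disc}.
\end{proof}

\sssec{}
Let $P\in L^+[z]$ be monic of degree $m$, with roots $\alpha_1,\dots,\alpha_m\in L^+$. For a pair $(a,r)$ and a point $y\in L$, we set
\[
\|P\|_{a,r}=\prod_i\min(1,|z-\alpha_i|_{a,r}),\qquad \|P\|_y=\prod_i\min(1,|y-\alpha_i|).
\]
Note that $\|P\|_y=|P(y)|$ if $|y|\leq1$, and $\|P\|_y=1$ otherwise; the same holds at Gauss valuations. So $\|P\|$ is the value of a local equation of the divisor $\{P=0\}$ in $\PP^1_{L^+}$.

\begin{lem}\label{lem:weight}
For all $(a,r)$ and all $y\in L$, we have
\[
\left(\frac r{|z-y|_{a,r}}\right)^{m}\|P\|_y\leq\|P\|_{a,r}.
\]
\end{lem}

\begin{proof}
We may assume that $P=z-\alpha$. Let $u=|z-\alpha|_{a,r}$ and $v=|z-y|_{a,r}$. Both are at least $r$, and $|y-\alpha|\leq\max(u,v)$. The left-hand side is at most $1$. It is also at most $(r/v)\max(u,v)\leq\max(u,r)=u$.
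\end{proof}

\ssec{Cohomology along an affine line}\label{ssec:line}

\sssec{}\label{sssec:setup}
Let $A$ be a domain with fraction field $K$, and let $\fc^{1/N}$ be a weight on $\Spec A$. Let $\fP\subset A[z]$ be an ideal generated by monic polynomials $P_1,\dots,P_s$ of degree $m$, and let $e\geq0$ be an integer. We assume:
\begin{enumerate}
\item $em\leq N$;
\item $e\cdot\ord_b\fP<N$ for every closed point $b\in\A^1_K$.
\end{enumerate}
Given (1), condition (2) can fail only if $em=N$ and $P_1=\dots=P_s=(z-b)^m$ for some $b\in K$.

\begin{thm}\label{thm:line}
In the situation of \ref{sssec:setup}, the canonical map
\[
H^i(\RZ(A),\sO^+(\fc^{1/N}))\otimes_AA[z]\to H^i(\RZ(A[z]),\sO^+((\fc\fP^e)^{1/N}))
\]
is an isomorphism for all $i$.
\end{thm}

We first consider the projective line over a valuation ring. The subscheme defined by $\fP$ is finite over $A$, hence closed in $\PP^1_A$. We write $\fP$ also for its ideal sheaf there.

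\begin{prop}\label{prop:P1}
In the situation of \ref{sssec:setup}, suppose that $A=V$ is a valuation ring, and let $Z=\RZ(\PP^1_V)$.

\noindent{\em(i)} For every weight on $\PP^1_V$, the associated sheaf on $Z$ has no cohomology in degrees $\geq2$.

\noindent{\em(ii)} The sheaf $\sF=\sO^+((\fc\fP^e)^{1/N})$ satisfies $H^1(Z,\sF)=0$.
\end{prop}

\begin{proof}
Let $X'\subset\PP^n_V$ be a projective birational model of $\PP^1_V$. Its generic fiber is $\PP^1_K$. Every point of its special fiber is the center of a valuation ring of $K(z)$ dominating $V$. The residue field of such a ring has transcendence degree at most $1$ over that of $V$. So the special fiber has dimension $1$.

By homogeneous prime avoidance, there is a form $G_1$ of positive degree that vanishes at $\infty\in\PP^1_K$ but not on any one-dimensional component of the special fiber. There is then a form $G_0$ of positive degree that vanishes at none of the finitely many zeros of $G_1$ on the special fiber. Passing to powers, we may assume that their degrees agree. Since $X'$ is proper over $V$, the two forms have no common zero on $X'$.

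Hence $X'$ is covered by the two affine opens $\{G_0\neq0\}$ and $\{G_1\neq0\}$. The direct image on $X'$ of a weighted sheaf is quasi-coherent by Lemma~\ref{lem:etale}. So (i) follows from \ref{sssec:rz}(a).

Let $\phi=G_1/G_0\in K(z)^\times$, which vanishes at $\infty$. The preimages in $Z$ of the two affine opens are $U_1=\{|\phi|\leq1\}$ and $U_2=\{|\phi|\geq1\}$. For (ii), it suffices to write every $g\in\sF(U_1\cap U_2)$ as $g_1+g_2$ with $g_i\in\sF(U_i)$.

If $b\in\A^1_K$ is a closed point at which $\phi$ is a unit, then the local ring at $b$ belongs to $U_1\cap U_2$. By \ref{sssec:setup}(2), $g$ is regular at $b$. Thus every pole of $g$ is a zero or a pole of $\phi$. Let $g_1\in K(z)$ be the sum of the polar parts of $g$ at the poles of $\phi$, in the partial fraction decomposition over $K$. In particular $g_1(\infty)=0$. Let $g_2=g-g_1$.

Fix $i\in\{1,2\}$ and $W\in U_i$. We must show that $g_i\in\sF_W$. Embed the valued field $(K(z),W)$ into an algebraically closed field $L$ with a nontrivial valuation, and let $y\in L$ be the image of $z$. We have $V\subset L^+$, and $y$ is transcendental over $K$. Now regard $g$ and $\phi$ as elements of $L(z)$, with $z$ an indeterminate over $L$, and set
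\[
h=\frac g{z-y}\in L(z).
\]
The poles of $h$ lie among $y$ and the zeros and poles of $\phi$. The residue of $h\,dz$ at $y$ is $g(y)$. The residue theorem for $g_1\,dz/(z-y)$, which is regular at $\infty$, shows that the residues of $h\,dz$ at the poles of $\phi$ add up to $-g_1(y)$. Therefore
\[
\Res_{T_>}(h)=-g_1(y)\quad\text{if }i=1,\qquad\Res_{T_\geq}(h)=g_2(y)\quad\text{if }i=2.
\]
By Lemma~\ref{lem:cauchy}, there is a pair $(a,r)$ with $|\phi|_{a,r}=1$ such that
\[
|g_i(y)|\leq\theta\,|g|_{a,r},\qquad\text{where }\theta=\frac r{|z-y|_{a,r}}\leq1.
\]

Let $c\in K^\times$ generate $\fc$, and write $\|\fP\|=\max_j\|P_j\|$. The restriction of $|\cdot|_{a,r}$ to $K(z)$ is a point of $U_1\cap U_2$, so
\[
|g|_{a,r}^N\,|c|\,\|\fP\|_{a,r}^e\leq1.
\]
We have $\theta^N\leq\theta^{em}$ by \ref{sssec:setup}(1). Applying Lemma~\ref{lem:weight} to each $P_j$, we obtain
\[
|g_i(y)|^N\,|c|\,\|\fP\|_y^e\ \leq\ |g|_{a,r}^N\,|c|\,\bigl(\theta^m\|\fP\|_y\bigr)^e\ \leq\ |g|_{a,r}^N\,|c|\,\|\fP\|_{a,r}^e\ \leq\ 1.
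\]
This says that $g_i\in\sF_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $q\colon\RZ(A[z])\to\RZ(A)$ be the restriction map, and let $\sF=\sO^+((\fc\fP^e)^{1/N})$. Since cohomology commutes with direct sums, it suffices to show that $\sO^+(\fc^{1/N})[z]\to Rq_*\sF$ is an isomorphism. By \ref{sssec:rz}(b), we may assume that $A=V$ is a valuation ring. We must then show that $R\Gamma(\RZ(V[z]),\sF)=I[z]$, where $I=\{a\in K:a^N\fc\subset V\}$.

Clearly $I[z]$ consists of sections of $\sF$. Conversely, a section has no pole on $\A^1_K$ by \ref{sssec:setup}(2), so it is a polynomial. The Gauss valuation of $V[z]$ has $|\fP|=1$, and it shows that the coefficients lie in $I$.

For the higher cohomology, extend $\sF$ to $Z=\RZ(\PP^1_V)$ as in Proposition~\ref{prop:P1}, and let $\sF(n)$ be its twist by $n\cdot\infty$. The Euler sequence on $\PP^1_V$ gives exact sequences
\[
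0\to\sF(n-1)\to\sF(n)^{\oplus2}\to\sF(n+1)\to0.
\]
By Proposition~\ref{prop:P1} and induction on $n$, we have $H^i(Z,\sF(n))=0$ for $i>0$ and $n\geq0$. The complex $R\rho_*\sF$ on $\PP^1_V$ has quasi-coherent cohomology. So for $i>0$,
\[
H^i(\RZ(V[z]),\sF)=H^i(\A^1_V,R\rho_*\sF)=\varinjlim_nH^i(Z,\sF(n))=0.\qedhere
\]
\end{proof}

\section{The vanishing theorem}\label{sect:vanishing}

In \S\ref{ssec:snc} we treat snc divisors, which allows us to compare Riemann--Zariski spaces with log resolutions. In \S\ref{ssec:main} we prove the main theorem.

Throughout this section, $X$ is a smooth $k$-variety, $B$ is a $\Q$-divisor on $X$, $\fa\subset\sO_X$ is a nonzero ideal, and $t\geq0$ is rational. Choose $N$ such that $NB$ and $Nt$ are integral, and set
\[
\sO^+(B,\fa^t)=\sO^+\bigl((\sO_X(-NB)\cdot\fa^{Nt})^{1/N}\bigr).
\]
This does not depend on $N$. We omit $B$ or $\fa^t$ from the notation when it is trivial.

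\ssec{Comparison with log resolutions}\label{ssec:snc}

\begin{prop}\label{prop:snc}
If $B$ has snc support, then $\sO_X(\lfloor B\rfloor)\simeq R\rho_{X*}\sO^+(B)$.
\end{prop}

\begin{proof}
By the projection formula, we may assume that $\lfloor B\rfloor=0$. By Lemma~\ref{lem:etale}, we may assume that $X=\A^n_k$ and $B=\sum_i(e_i/N)\divi(z_i)$ with $0\leq e_i<N$. Starting from $A=k$, apply Theorem~\ref{thm:line} successively with $\fP=(z_i)$ and $e=e_i$.
\end{proof}

\begin{cor}\label{cor:compare}
Let $\pi\colon Y\to X$ be a log resolution of $\fa$ and $B$. Then
\[
R\pi_*\sO_Y(K_{Y/X}-\lfloor\pi^*B+tF\rfloor)\simeq R\mathcal Hom(R\rho_{X*}\sO^+(B,\fa^t),\sO_X).
\]
In particular, the left-hand side does not depend on $\pi$.
\end{cor}

\begin{proof}
We have $\RZ(Y)=\RZ(X)$ and $\sO^+(B,\fa^t)=\sO^+(\pi^*B+tF)$. Proposition~\ref{prop:snc} on $Y$ gives
\[
R\rho_{X*}\sO^+(B,\fa^t)\simeq R\pi_*\sO_Y(\lfloor\pi^*B+tF\rfloor).
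\]
Now apply Grothendieck duality to $\pi$.
\end{proof}

\ssec{Pairs of multiplicity at most one}\label{ssec:main}

\sssec{}
Suppose that $B$ has snc support. For a closed point $x\in X$, let $S_x$ be the intersection of the components of $B$ through $x$; if there are none, $S_x=X$. Let $D_\fa$ be the divisorial part of $\fa$, that is, the largest divisor $D$ such that $\fa\subset\sO_X(-D)$.

\begin{thm}\label{thm:main}
Suppose that $B$ has snc support and that $t\cdot\ord_x(\fa\sO_{S_x})\leq1$ for every closed point $x\in X$. Then the canonical map
\[
\sO_X(\lfloor B\rfloor+\lfloor tD_\fa\rfloor)\to R\rho_{X*}\sO^+(B,\fa^t)
\]
is an isomorphism.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:etale}, it suffices to prove this on an \'etale neighborhood of a given closed point $x$. In particular, we may replace $k$ by a finite extension, and we assume that $x$ is rational. If $t=0$ or $\fa_x=\sO_{X,x}$, the claim is Proposition~\ref{prop:snc}. Otherwise $m=\ord_x(\fa\sO_{S_x})$ is finite and positive, so $\dim S_x\geq1$.

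Suppose first that a component $H$ of $\lfloor tD_\fa\rfloor$ passes through $x$. Write $\fa=\sO_X(-dH)\fa'$ with $td\geq1$. Since $tm\leq1$, we must have $td=1$ and $\fa'_x=\sO_{X,x}$. Near $x$, the sheaf $\sO^+(B,\fa^t)$ is then the twist of $\sO^+(B)$ by $H$, and Proposition~\ref{prop:snc} applies again. So we may assume that $\lfloor tD_\fa\rfloor=0$.

Choose $f\in\fa_x$ of order $m$ on $S_x$. After extending $k$, there is a tangent vector to $S_x$ at $x$ on which the initial form of $f|_{S_x}$ does not vanish. We can therefore choose \'etale coordinates $x_1,\dots,x_{n-1},z$ centered at $x$ such that:
\begin{itemize}
\item each component of $B$ through $x$ is one of the divisors $\{x_i=0\}$;
\item $f$ has order $m$ on the curve $C=\{x_1=\dots=x_{n-1}=0\}$.
\end{itemize}
Since $C\subset S_x$, every element of $\fa_x$ has order at least $m$ on $C$. Adding $f$ to generators where necessary, we find generators $f_1,\dots,f_s$ of $\fa_x$ whose order on $C$ is exactly $m$.

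We recall the henselian form of Weierstrass preparation. Let $R$ be the henselization of $\A^{n-1}_k$ at the origin. The hypersurface $\{f_j=0\}$ is quasi-finite and flat over $\A^{n-1}_k$ at $x$. After base change to $R$, its connected component through $x$ is thus finite free of rank $m$, with closed fiber $\Spec k[z]/(z^m)$. Let $P_j\in R[z]$ be the characteristic polynomial of $z$ on this algebra. Then $f_j$ divides $P_j$ near $x$. The quotient is a unit, because both have order $m$ on $C$.

The polynomials $P_j$ are defined over a connected affine \'etale neighborhood $\Spec A$ of the origin in $\A^{n-1}_k$. Using Lemma~\ref{lem:etale} again, we may assume that $X=\Spec A[z]$, that $\fa=(P_1,\dots,P_s)$, and that $B$ is the pullback of a $\Q$-divisor $B_0$ on $\Spec A$ with snc support.

Let $e=Nt$. Condition \ref{sssec:setup}(1) holds because $tm\leq1$. If condition (2) failed, we would have $tm=1$ and $P_j=(z-b)^m$ for all $j$, with $b\in A$ since $A$ is normal. Then $\{z=b\}$ would be a component of $\lfloor tD_\fa\rfloor$ through $x$, which we have excluded. Theorem~\ref{thm:line} and Proposition~\ref{prop:snc} now give
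\[
R\Gamma(\RZ(X),\sO^+(B,\fa^t))\simeq R\Gamma(\RZ(A),\sO^+(B_0))\otimes_AA[z]\simeq\Gamma(X,\sO_X(\lfloor B\rfloor)).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:vanishing}
Under the hypotheses of Theorem~\ref{thm:main}, every log resolution $\pi\colon Y\to X$ of $\fa$ and $B$ satisfies
\[
R\pi_*\sO_Y(K_{Y/X}-\lfloor\pi^*B+tF\rfloor)\simeq\sO_X(-\lfloor B\rfloor-\lfloor tD_\fa\rfloor).
\]
In particular, if $\fa^t$ has multiplicity at most $1$ everywhere, then $\sJ^i(\fa^t)=0$ for $i>0$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:compare} to Theorem~\ref{thm:main}. The last assertion is the case $B=0$.
\end{proof}

\begin{cor}\label{cor:order-one}
Suppose that $\fa$ has order at most $1$ everywhere. Let $\pi\colon Y\to X$ be proper and birational, with $Y$ smooth and $\fa\sO_Y=\sO_Y(-F)$ invertible. Then $R^i\pi_*(\fa\,\omega_Y)=0$ for $i>0$.
\end{cor}

\begin{proof}
Here $F$ need not have snc support, but it is an integral divisor. Proposition~\ref{prop:snc} for the zero divisor and the projection formula give $R\rho_{Y*}\sO^+(\fa)\simeq\sO_Y(F)$. By Theorem~\ref{thm:main} with $t=1$, we get $R\pi_*\sO_Y(F)\simeq\sO_X(D_\fa)$. The result follows by duality.
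\end{proof}

\section{Sharpness}\label{sect:sharp}

In this section $k$ has characteristic $p>0$. In \S\ref{ssec:cone} we recall a failure of local vanishing on $\A^3$. In \S\ref{ssec:suspension} we show that adjoining a variable to an ideal raises the exponent of such a failure by $1$, while lowering the order of the ideal to $1$. The two counterexamples follow in \S\ref{ssec:examples}.

\ssec{The arrangement of rational planes}\label{ssec:cone}

\sssec{}
Let $h\in k[x_1,x_2,x_3]$ be the product of equations of the $p^2+p+1$ linear planes defined over $\FF_p$. The following lemma is the cone over an example of the kind found in \cite{CT}; compare \cite[Example 5.1]{LVC}. We include the computation for completeness.

\begin{lem}\label{lem:cone}
The ideal $(h)$ on $\A^3_k$ has a log resolution, and $\sJ^1((h)^{2/(p+1)})\neq0$.
\end{lem}

\begin{proof}
Let $S\to\PP^2_k$ be the blowup of the set $\Sigma=\PP^2(\FF_p)$, and let $Y$ be the total space of the pullback of $\sO(-1)$ to $S$. Let $E\subset Y$ be the zero section. Let $E'$ and $E''$ be the preimages in $Y$ of the sum of the exceptional curves and of the sum of the strict transforms of the $\FF_p$-lines, respectively. These strict transforms are pairwise disjoint, so $\pi\colon Y\to\A^3_k$ is a log resolution of $(h)$. We have
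\[
K_{Y/\A^3}=2E+E',\qquad F=(p^2+p+1)E+(p+1)E'+E''.
\]
For $t=2/(p+1)$, this gives $\lfloor tF\rfloor=2pE+2E'$. Pushing forward to $\PP^2_k$, we find
\[
H^1(Y,\sO_Y(K_{Y/\A^3}-\lfloor tF\rfloor))=H^1(Y,\sO_Y(-(2p-2)E-E'))=\bigoplus_{j\geq2p-2}H^1(\PP^2_k,\sI_\Sigma(j)).
\]

A form $G$ of degree $2p-2$ defines a function on $\Sigma$, since its degree is divisible by $p-1$. Every monomial of $G$ has an exponent less than $p-1$, so the values of $G$ on $\FF_p^3$ add up to $0$. Hence so do its values on $\Sigma$. The evaluation map $H^0(\PP^2_k,\sO(2p-2))\to k^\Sigma$ is therefore not surjective, and the summand with $j=2p-2$ is nonzero.
\end{proof}

\ssec{Adjoining a variable}\label{ssec:suspension}

\begin{prop}\label{prop:suspension}
Let $X_0$ be a smooth $k$-variety, and let $\fb\subset\sO_{X_0}$ be a nonzero ideal with a log resolution. Let $X=X_0\times\A^1$, let $H=\{z=0\}$, and let $\fa=(z)+\fb\sO_X$.

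\noindent{\em(i)} There is a log resolution $\pi\colon Y\to X$ of $\fa$ and $H$ such that $\pi^*H=\tilde H+F$, where $\tilde H$ is the strict transform of $H$.

\noindent{\em(ii)} For every rational number $0<\delta\leq1$ and every $i>0$, the sheaf $\sJ^i(\fa^{1+\delta})$ is isomorphic to the direct image of $\sJ^i(\fb^\delta)$ along $X_0\simeq H\subset X$.
\end{prop}

\begin{proof}
(i) Let $Y_0\to X_0$ be a log resolution, with $\fb\sO_{Y_0}=\sO_{Y_0}(-F_0)$. We construct a sequence of smooth models $\pi\colon Y\to X$ on which $\tilde H\simeq Y_0$ and
\[
\pi^*H=\tilde H+M,\qquad\fb\sO_Y=\sO_Y(-M-D).
\]
Here $M$ and $D$ are effective divisors not containing $\tilde H$, and $\tilde H+M+D$ has snc support.

We start with $Y=Y_0\times\A^1$, $M=0$ and $D=F_0\times\A^1$. If $D$ meets $\tilde H$, let $\sigma$ be the blowup of an irreducible component $C$ of $D\cap\tilde H$, with exceptional divisor $E$. Replace $M$ by $\sigma^*M+E$ and $D$ by $\sigma^*D-E$. The conditions are preserved, because $C$ is a stratum of the snc divisor and is a divisor in $\tilde H$. The effective divisor $D|_{\tilde H}$ decreases by $C$.

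After finitely many steps, $D$ is disjoint from $\tilde H$. Then $\fa\sO_Y=\sO_Y(-M)$, so $F=M$.

(ii) Let $\sL=\sO_Y(K_{Y/X}-\lfloor\delta F\rfloor)$. Since $\tilde H+F$ is principal, we have
\[
\sO_Y(K_{Y/X}-\lfloor(1+\delta)F\rfloor)=\sL(-F)\simeq\sL(\tilde H).
\]
Since $\fa\sO_{\tilde H}=\fb\sO_{Y_0}$, we have $F|_{\tilde H}=F_0$. Rounding commutes with restriction to $\tilde H$, because $\tilde H+F$ has snc support. Adjunction thus gives an exact sequence
\[
0\to\sL\to\sL(\tilde H)\to\sO_{Y_0}(K_{Y_0/X_0}-\lfloor\delta F_0\rfloor)\to0.
\]
The pair $\fa^\delta$ has multiplicity at most $1$ everywhere. So $R^i\pi_*\sL=0$ for $i>0$ by Corollary~\ref{cor:vanishing}, and the long exact sequence proves the claim.
\end{proof}

\ssec{The counterexamples}\label{ssec:examples}

\begin{thm}\label{thm:sharp}
For $n\geq1$, let $\fa=(z,h^n)\subset k[x_1,x_2,x_3,z]$ and $t=1+\frac2{n(p+1)}$. Then $\fa^t$ has multiplicity at most $t$ everywhere, $\fa$ has a log resolution, and $\sJ^1(\fa^t)\neq0$.
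\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:suspension} with $\fb=(h^n)$ and $\delta=t-1$, and use Lemma~\ref{lem:cone}.
\end{proof}

\begin{thm}\label{thm:order-two}
The ideal $\fa=(u,w^{p+1},h^2)^2\subset k[x_1,x_2,x_3,w,u]$ has order at most $2$ everywhere, has a log resolution, and satisfies $\sJ^1(\fa)\neq0$.
\end{thm}

\begin{proof}
Let $d=p+1$, let $X'=\A^3_k\times\A^1_k$ with last coordinate $w$, and let $\fb'=(w^d,h^2)$. (A power of an extra variable is also used in \cite{LVC}.) Let $Y_0\to\A^3_k$ be the resolution of Lemma~\ref{lem:cone}. On $Y_0\times\A^1$, the ideal $\fb'$ is monomial with respect to an snc divisor. Such an ideal is principalized by blowing up strata \cite{Gow}, so $\fb'$ has a log resolution.

By Proposition~\ref{prop:suspension} with $\delta=1$, it remains to show that $\sJ^1(\fb')\neq0$. For this we may assume that $k$ contains the $d$th roots of unity.

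Let $\gamma\colon X'\to X=\A^3_k\times\A^1_k$ be given by $z=w^d$. Let $H=\{z=0\}$ and $\fb=(z,h^2)$, so that $\fb'=\fb\sO_{X'}$. Let $q\colon\RZ(X')\to\RZ(X)$ be the induced map. For $V\in\RZ(X)$, the valuation rings of $k(X')$ containing $V$ form the spectrum of a Pr\"ufer domain, namely the integral closure of $V$ in $k(X')$. The sheaf $\sO^+(\fb')$ is quasi-coherent on this spectrum by Lemma~\ref{lem:etale}. So $R^iq_*\sO^+(\fb')=0$ for $i>0$, by \ref{sssec:rz}(b).

Since $d$ is prime to $p$, the sheaf $q_*\sO^+(\fb')$ is the direct sum of its eigensheaves for $\mu_d$. One of these consists of the functions $gw$, with $g\in k(X)$, such that $|g|\,|z|^{1/d}\,|\fb|\leq1$. It is isomorphic to $\sO^+(\frac1dH,\fb)$. Hence $R\rho_{X*}\sO^+(\frac1dH,\fb)$ is a direct summand of $\gamma_*R\rho_{X'*}\sO^+(\fb')$.

Let $\pi\colon Y\to X$ be the log resolution of $\fb$ and $H$ given by Proposition~\ref{prop:suspension}(i). Then
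\[
\lfloor\tfrac1d\pi^*H+F\rfloor=\lfloor\tfrac1d\tilde H+(1+\tfrac1d)F\rfloor=\lfloor(1+\tfrac1d)F\rfloor.
\]
By Corollary~\ref{cor:compare} and duality for the finite morphism $\gamma$, the sheaf $\sJ^1(\fb^{1+1/d})$ is a direct summand of $\gamma_*\sJ^1(\fb')$. By Proposition~\ref{prop:suspension}(ii), it is the direct image of $\sJ^1((h)^{2/(p+1)})$, which is nonzero by Lemma~\ref{lem:cone}.
\end{proof}

\end{document}
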